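\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\htop}{h_{top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}

\title{Real entropy of K3 surface automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a real automorphism of a projective K3 surface, we study the fraction of the topological entropy that is carried by the real locus. We prove that every number strictly between $0$ and $1$ occurs as this fraction. The best lower bound previously known for its supremum was about $0.58$. We also give examples whose real and complex entropies are arbitrarily large and differ by arbitrarily little. The automorphisms are built from translations along elliptic fibrations that stretch real curves about as much as they stretch complex curves.
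\end{abstract}

\maketitle

\section*{Introduction}

A smooth surface $X$ of degree $(2,2,2)$ in $\cp^1\times\cp^1\times\cp^1$ is a K3 surface, and such surfaces are a standard source of automorphisms with positive topological entropy \cite{can1,mcm}. When both $X$ and the automorphism $f$ are defined over $\R$, there is an induced diffeomorphism $f_\R$ of the real locus $X(\R)$. If $\htop(f)>0$, one can then ask what fraction
$$
r(f):=\frac{\htop(f_\R)}{\htop(f)}\in[0,1]
$$
of the entropy is visible on the real locus.

The answer depends on the type of the surface. On abelian surfaces $r(f)$ is always $1/2$, as Moncet \cite{mon} showed. On rational surfaces it can equal $1$, by work of Bedford and Kim \cite{beki} and of Diller and Kim \cite{diki}. Moncet found K3 examples with $r(f)$ arbitrarily small and asked about the extreme values $0$ and $1$. Cao \cite{cao} has recently realized $0$ on a K3 surface. Large values have been harder to find. Cantat \cite{can2} pointed out that no K3 example with $r(f)>1/2$ was known. The first is due to Cohen \cite{coh}, whose computer assisted proof gives $r(f)\geq 0.579$ for one particular map. To our knowledge this bound has not been improved.

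In this article we show that the supremum of $r(f)$ over real K3 surfaces is $1$, and then that every value below the supremum is attained. All of our examples live on the surfaces
\begin{equation}
\label{eqn:family}
X_{\eps,\tau}:\qquad (t^2s^2+\tau t-1)\,w^2+2(t^2+s^2)\,w+t^2s^2-\eps=0,
\end{equation}
where $(t,s,w)$ are affine coordinates on $(\cp^1)^3$ and the parameters $\eps>0$, $\tau\geq0$ are small. We write $\rho$ for spectral radius, $f_*$ for the action of $f$ on $H_2(X;\R)$, and $(f_\R)_*$ for the action on $H_1(X(\R);\R)$.

\begin{thma}
For every sufficiently large integer $n$, there are $\eps>0$ and a real automorphism $f$ of the K3 surface $X_{\eps,0}$ such that
$$
\rho((f_\R)_*)\geq 3n\qquad\text{and}\qquad \rho(f_*)\leq 8n+10.
$$
In particular $r(f)\to1$ as $n\to\infty$.
\end{thma}

The strategy is that of Diller and Kim \cite{diki}. By theorems of Yomdin and Gromov, $\htop(f_\R)$ is at least the growth rate of real homology classes and at most the growth rate of complex ones, so it is enough to make these two rates nearly agree. The difficult rate to compute is the real one. Diller and Kim obtain it from an invariant cuspidal cubic, on which their maps are affine, by recording how finitely many real points are ordered along the cubic. A K3 surface has no anticanonical curve to play this role. We use instead a pencil of genus one curves and an automorphism $T$ that translates each of them. The real action of $T$ is read off from finitely many points on the real line in the base of the pencil, and $f$ is obtained by composing a power of $T$ with a map that moves the pencil.

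Iterating a fixed translation does not suffice: its $n$th power twists the real fibers on the order of $n$ times but has degree of order $n^2$. More generally, the twisting is linear in the class $D\in H_2(X;\Z)$ that defines the translation, while the degree is governed by $D^2$. Our main observation is that one can take $D=ne-S$, with $S$ fixed and $e$ an \emph{isotropic} class, so that $D^2$ is only linear in $n$. Neither $e$ nor $S$ is algebraic, but $ne-S$ becomes algebraic for a suitable value of $\eps$. We produce the corresponding translation directly as a Cauchy integral, in the manner of Poincar\'e's normal functions (see \cite{gri}).

By counting arcs instead of homology classes, we get a much sharper comparison.

\begin{thmb}
For every sufficiently large integer $n$, there are $\eps>0$ and a real automorphism $f$ of the K3 surface $X_{\eps,0}$ such that
$$
\log(2n-6)\leq\htop(f_\R)\leq\htop(f)\leq\log(2n+4).
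$$
In particular $\htop(f)-\htop(f_\R)\to0$ as $n\to\infty$.
\end{thmb}

The lower bound comes from the kind of horseshoe familiar in the study of linked twist maps \cite{dev}. The same count of arcs leads to our main result.

\begin{thmc}
For every $r\in(0,1)$, there is a real automorphism $f$ of one of the K3 surfaces $X_{\eps,\tau}$ such that $\htop(f)>0$ and $\htop(f_\R)=r\,\htop(f)$.
\end{thmc}

Together with Cao's theorem, this shows that every number in $[0,1)$ occurs. Our arguments say nothing about the value $1$ itself. To prove Theorem C we compose $T$ with a translation along a second fibration, whose restriction to the real locus tends to the identity as $\tau\to0$. The real entropy then varies continuously from $0$ to about $\log n$, while for $\tau>0$ the complex entropy keeps a fixed value $\log n+O(1)$. The idea of combining such a degeneration with continuity of entropy is taken from Moncet \cite{mon}, who also used lengths of real curves to bound real entropy.

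Section \ref{sec:entropy} collects the facts about entropy that we need. Section \ref{sec:translation} constructs $T$ and bounds its action on $H_2(X;\R)$. In Section \ref{sec:homology} we describe $T$ on the real locus and prove Theorem A. Theorems B and C are proved in Sections \ref{sec:arcs} and \ref{sec:ratio}, and Section \ref{sec:problems} lists some further problems.

\section{Entropy and growth of curves}
\label{sec:entropy}

We use three general theorems. The first, due to Yomdin \cite{yom}, supplies all of our lower bounds.

\begin{thm}
\label{thm:yomdin}
Let $g$ be a $C^\infty$ diffeomorphism of a compact Riemannian manifold $M$. Then $\htop(g)\geq\log\rho(g_*)$, where $g_*$ is the action on $H_*(M;\R)$. Moreover, for every $C^\infty$ arc $c:[0,1]\to M$,
$$
\htop(g)\geq\limsup_{k\to\infty}\frac1k\log\mathrm{length}(g^k\circ c).
$$
\end{thm}

The second combines Yomdin's bound with the opposite inequality of Gromov \cite{gro}. Here and below we identify $H_2(X;\R)$ with $H^2(X;\R)$.

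\begin{thm}
\label{thm:gromov}
If $f$ is an automorphism of a compact K\"ahler surface $X$, then $\htop(f)=\log\rho(f_*)$, and this spectral radius is attained on $H^{1,1}(X;\R)$.
\end{thm}

The third is proved by Newhouse \cite{new}, the lower semicontinuity coming from the work of Katok \cite{kat}.

\begin{thm}
\label{thm:continuity}
If $M$ is a closed real surface, then $\htop$ is continuous on the group of $C^\infty$ diffeomorphisms of $M$ with the $C^\infty$ topology.
\end{thm}

To estimate $\rho(f_*)$, fix a K\"ahler class $H$ with $H^2=1$. By the Hodge index theorem, $|y|^2:=2(y\cdot H)^2-y\cdot y$ defines a Euclidean norm on $H^{1,1}(X;\R)$. Let $\|f\|$ be the operator norm of $f_*$ on this space. It is submultiplicative, and it equals $1$ when $f_*H=H$. In general $f_*$ is the product of an isometry fixing $H$ and a hyperbolic rotation of a plane containing $H$. The rotation has eigenvalues $e^{\pm d}$ and norm $e^d$, where $d\geq0$ and $\cosh d=H\cdot f_*H$. Hence
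\begin{equation}
\label{eqn:norm}
\rho(f_*)\leq\|f\|\leq 2\,H\cdot f_*H.
\end{equation}

\section{Automorphisms from Cauchy integrals}
\label{sec:translation}

Write \eqref{eqn:family} as $\alpha w^2+2\beta w+\gamma=0$ and set $z=\alpha w+\beta$. On $X=X_{\eps,\tau}$ we then have
$$
z^2=Q(t,s):=\beta^2-\alpha\gamma=A(t)s^4+B(t)s^2+C(t),
$$
where
$$
A=1-t^4,\qquad B=t^2(3+\eps-\tau t),\qquad C=t^4-\eps(1-\tau t).
$$
Let $\Delta=B^2-4AC$. Let $\pi:X\to\cp^1$ be the projection to the $t$-line, and write $X_t$ for its fibers. The parameters will range over
$$
\Pi:=(0,\eps_0]\times[0,\tau_0],
$$
where $\eps_0,\tau_0\in(0,1/2)$ are taken small enough for Proposition \ref{prop:smooth} and Lemma \ref{lem:periods} and are fixed afterward. We let $\ell$ denote the circle $|t|=1/2$, oriented counterclockwise.

\begin{prop}
\label{prop:smooth}
For $(\eps,\tau)\in\Pi$, the surface $X$ is a smooth K3 surface and a finite double cover of $\cp^1\times\cp^1$ via $(t,s)$. No critical value of $\pi$ lies on $\ell$. Exactly four critical values lie in $\cp^1(\R)$, namely $\pm1$ and two roots $t_\pm$ of $C$ with
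$$
-1/2<t_-<0<t_+\leq\eps^{1/4}<1/2.
$$
The fibers over these four points are irreducible with one node. The functions $A,B,C,\Delta$ are positive on the intervals $I_-:=(-1,t_-)$ and $I_+:=(t_+,1)$.
\end{prop}

\begin{proof}
When $\eps=\tau=0$, we have $C=t^4$ and $\Delta=t^4(5+4t^4)$. If we substitute $t=\eps^{1/4}u$, then $C/\eps\to u^4-1$ and $\Delta/\eps\to5u^4+4$ as $(\eps,\tau)\to(0,0)$. So for small parameters, the polynomial $AC\Delta$ has sixteen distinct roots, none of them on $\ell$. Its only real roots are $\pm1$ and two roots $t_\pm\sim\pm\eps^{1/4}$ of $C$. Since $C(\eps^{1/4})\geq0$, we have $t_+\leq\eps^{1/4}$. Regarded as forms of degrees $4$, $4$ and $8$, none of $A$, $C$, $\Delta$ vanishes at $t=\infty$.

A singular point of the curve $\{Q=0\}$ with $s=0$ or $s=\infty$ would give a multiple root of $C$ or $A$. Any other singular point would give a singular point of $\{Ay^2+By+C=0\}$, where $y=s^2$, and so a multiple root of $\Delta$. Thus $\{Q=0\}$ is smooth. In particular $\alpha,\beta,\gamma$ have no common zero, and $X$ is the double cover branched along this curve. It is therefore a smooth K3 surface.

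The critical values of $\pi$ are the roots of $AC\Delta$. Over $t_\pm$ the fiber is $z^2=s^2(As^2+B)$ with $AB\neq0$, and over $\pm1$ it has the same form in the coordinate $1/s$. The positivity assertions follow from the list of real roots and the fact that $\Delta(0)=4\eps$.
\end{proof}

Let $F$ and $F'$ be the classes of the curves $\{t=\text{const}\}$ and $\{s=\text{const}\}$. Then $F\cdot F'=2$, and $H:=(F+F')/2$ is a K\"ahler class with $H^2=H\cdot F=1$. We use this class in \eqref{eqn:norm}.

The vector field $v=z\,\partial/\partial s$ is tangent to the fibers of $\pi$ and holomorphic on $\pi^{-1}(\C)$, and $t^{-2}v$ is holomorphic near $X_\infty$. Let $\varphi^\zeta$, $\zeta\in\C$, be the flow of $v$. It is the identity on a smooth fiber $X_t$ exactly when $\zeta$ belongs to the lattice $\Lambda_t$ of periods of $ds/z$.

For $t\in I_\pm$, the quartic $Q(t,\cdot)$ is positive on $\cp^1(\R)$, and its roots are $\pm iy_1,\pm iy_2$ with $0<y_1<y_2$. Hence $X_t(\R)$ consists of two circles, each projecting diffeomorphically onto $\cp^1(\R)$. Put
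$$
a(t)=\int_{-\infty}^\infty\frac{ds}{\sqrt{Q(t,s)}},\qquad
b(t)=2i\int_{-y_1}^{y_1}\frac{dy}{\sqrt{Q(t,iy)}}.
$$
Thus $a>0$ is the period of a real circle, and $b\in i\R_{>0}$ is the period of the cycle lying over $[-iy_1,iy_1]$. The two cycles cross once, so $\Lambda_t=\Z a+\Z b$. Following half of the second cycle, one sees that $\varphi^{b/2}$ exchanges the two points of $X_t$ where $s=0$.

\begin{lem}
\label{lem:periods}
The following hold for $(\eps,\tau)\in\Pi$.
\begin{enumerate}
\item The function $b|_{I_+}$ extends holomorphically to a neighborhood of $\overline{I_+}$, and $|b(t)|\geq\pi/t$ on $I_+$.
\item The function $a$ tends to $\infty$ at all endpoints of $I_\pm$. Near an endpoint $q$ of $I_+$, the function $a(t)+\frac{b(t)}{2\pi i}\log|t-q|$ extends holomorphically from $I_+$ to a disk about $q$.
\item The germ of $a$ at $1/2$ continues to a single-valued period $p(t)$ on a neighborhood of $\ell$, with $p(\bar t)=\overline{p(t)}$ and $p(-1/2)=-a(-1/2)$. The number $\frac1i\oint_\ell p\,dt$ is real and lies between two positive constants independent of $(\eps,\tau)$.
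\end{enumerate}
\end{lem}

\begin{proof}
As $t\to t_+$ we have $y_1\to0$, so the cycle defining $b$ is the vanishing cycle at $t_+$. Up to sign it is homologous to the cycle over the segment joining $iy_2$ to $-iy_2$ through $\infty$, and $y_2\to\infty$ as $t\to1$. So it is also the vanishing cycle at $1$, and its period is holomorphic at both endpoints. Since $B=A(y_1^2+y_2^2)$, we have for $|y|\leq y_1$ that
$$
Q(t,iy)=A(y_1^2-y^2)(y_2^2-y^2)\leq B(y_1^2-y^2).
$$
Therefore $|b|\geq2\pi/\sqrt B\geq\pi/t$, which proves (1).

The integral defining $a$ diverges at each endpoint of $I_\pm$. The real circle crosses the vanishing cycle once, so by the Picard--Lefschetz formula for periods near a nodal fiber, $a=\pm\frac{b}{2\pi i}\log(t-q)$ plus a holomorphic function. The sign is fixed by the fact that $a>0$. This proves (2).

For (3), consider first $\eps=\tau=0$. The substitution $s=tu$, $z=t^2\tilde z$ takes $ds/z$ to $t^{-1}du/\tilde z$ and takes $X_t$ to the curve
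$$
\tilde z^2=(1-t^4)u^4+3u^2+1.
$$
This curve is smooth for all $|t|<1$. Its real period therefore extends to a holomorphic function $\tilde a$ on the unit disk, positive on $(-1,1)$. For real $t$ we have $a(t)=\tilde a(t)/|t|$. Hence $p(t)=\tilde a(t)/t$ is single-valued, $p(-1/2)=-a(-1/2)$, and $\oint_\ell p\,dt=2\pi i\,\tilde a(0)$. The lattices $\Lambda_t$, $t\in\ell$, vary continuously with $(\eps,\tau)$. So for small parameters the first two facts persist and the integral changes only slightly. The symmetry $p(\bar t)=\overline{p(t)}$ holds near $1/2$ and hence all along $\ell$. It implies that the integral is purely imaginary.
\end{proof}

By the lemma, the ratio
$$
\Phi(\eps,\tau):=\int_{I_+}b\,dt\Big/\oint_\ell p\,dt
$$
is a positive continuous function on $\Pi$. Its numerator has modulus at least $\frac\pi4\log(1/\eps)$, so
\begin{equation}
\label{eqn:diverge}
\Phi(\eps,\tau)\to\infty\quad\text{as }\eps\to0,\text{ uniformly in }\tau.
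\end{equation}
For the rest of this section and in the next two, we suppose that $\Phi(\eps,\tau)=n$ is an integer. For $t\notin\ell\cup\overline{I_+}$, define
\begin{equation}
\label{eqn:nu}
\nu(t)=\frac n{2\pi i}\oint_\ell\frac{p(\xi)\,d\xi}{\xi-t}-\frac1{2\pi i}\int_{I_+}\frac{b(\xi)\,d\xi}{\xi-t}.
\end{equation}

\begin{prop}
\label{prop:exists}
The map that equals $\varphi^{\nu(t)}$ on $X_t$ extends to a real automorphism $T$ of $X$. It varies continuously in the $C^\infty$ topology as $(\eps,\tau)$ moves in the level set $\{\Phi=n\}$.
\end{prop}

\begin{proof}
The densities in \eqref{eqn:nu} are analytic, so $\nu$ continues analytically across $\ell$ and $I_+$ from either side. By the Plemelj formula, the branch inside $\ell$ exceeds the branch outside by $np$, and the branch above $I_+$ exceeds the branch below by $-b$. These differences are periods. Hence $T$ is well defined and holomorphic over $\C\setminus\{t_+,1\}$.

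Near the endpoints of $I_+$, the function $\nu$ differs from
$$
\frac{b(t)}{2\pi i}\log\frac{t-t_+}{t-1}
$$
by a holomorphic function. Take small disks $U_1$ about $t_+$ and $U_2$ about $1$, slit them along $I_+$, and continue $a$ to the slit disks from the upper side of $I_+$. By Lemma \ref{lem:periods}(2),
\begin{equation}
\label{eqn:ends}
\nu+a\text{ extends holomorphically to }U_1,\quad\text{and}\quad\nu-a\text{ to }U_2.
\end{equation}
Since $a$ is a period, $T$ extends over both endpoints. Next, the coefficient of $1/t$ in the expansion of $\nu$ at infinity is a multiple of $n\oint_\ell p\,dt-\int_{I_+}b\,dt$, which vanishes because $\Phi=n$. So $\nu=O(t^{-2})$, and $\nu v$ is a holomorphic vector field near $X_\infty$. Thus $T$ is holomorphic on all of $X$. The same construction with $-\nu$ gives its inverse. It is real because $v$ is real and $\nu(\bar t)=\overline{\nu(t)}$.

The local branches of $\nu$ depend continuously on the parameters. By the maximum principle, so do the extensions in \eqref{eqn:ends} and the function $t^2\nu$ near $\infty$. Hence $T$ varies continuously, and by Cauchy's estimates so do its derivatives.
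\end{proof}

Fiberwise translations are known to act on homology by Eichler transformations; see for instance \cite{falo}. We need to identify the transformation in our case, so we include the argument.

\begin{prop}
\label{prop:degree}
For every $k\geq1$ we have $\|T^k\|\leq2+2k^2(n+1)$. In particular $\htop(T)=0$.
\end{prop}

\begin{proof}
Let $\tilde\nu$ be the function obtained by replacing $\nu$ on $U_1$ and $U_2$ with the extensions in \eqref{eqn:ends}. It is holomorphic off the connected graph
$$
\Gamma=\ell\cup\partial U_1\cup\partial U_2\cup\big(I_+\setminus(U_1\cup U_2)\big),
$$
which contains no critical value, and it is continuous up to $\Gamma$ from each side. The jump of $\tilde\nu$ across an oriented edge is the period of a locally constant class in $H_1(X_t;\Z)$. The jumps around any vertex sum to zero. So these classes form a $1$-cycle $\eta$ on $\Gamma$ with coefficients in the local system $\mathcal H=H_1(X_t;\Z)$. Since $\pi^{-1}(\Gamma)$ is an oriented torus bundle over a connected graph, there is an exact sequence
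$$
0\to\Z F\to H_2(\pi^{-1}(\Gamma);\Z)\to H_1(\Gamma;\mathcal H)\to0.
$$
Thus $\eta$ determines a class $D\in H_2(X;\Z)$, up to multiples of $F$, and $D\cdot F=0$.

Let $e$ be the torus swept out over $\ell$ by the cycle with period $p$. Let $S$ be the sphere over $\overline{I_+}$ formed by joining the Lefschetz thimbles at $t_+$ and $1$, both of which have the vanishing cycle with period $b$. Each $\pi^{-1}(U_j)$ retracts onto an irreducible fiber, so its second homology is $\Z F$. The jumps found above therefore show that $D\equiv ne-S$ modulo $F$, for suitable orientations of $e$ and $S$. We have $e^2=0$, since $\ell$ can be pushed off itself. We have $e\cdot S=\pm1$, since $\ell$ crosses $I_+$ once and the two cycles in that fiber cross once. Finally $S^2=-2$, as for any sphere formed from two matching thimbles. Hence
$$
|D^2|\leq2n+2.
$$

Now represent a class $y\in H_2(X;\Z)$ by a closed oriented surface $\Sigma$ in general position, and cut $\Sigma$ open along $\pi^{-1}(\Gamma)$. On the cut surface, the maps $\varphi^{u\tilde\nu}$, $0\leq u\leq1$, give a homotopy from the inclusion to $T$. So $T_*y-y$ is represented by the $2$-cycle in $\pi^{-1}(\Gamma)$ traced out by the two sides of the cuts. Over a general point $t$ of an edge, this cycle has one loop for each point of $\Sigma\cap X_t$, counted with the sign of the intersection. The loop is made of two flow segments, and its period is the jump of $\tilde\nu$. The image of the cycle in $H_1(\Gamma;\mathcal H)$ is therefore $(y\cdot F)\eta$, up to a sign depending only on conventions. Changing the sign of $D$ if necessary, we get
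$$
T_*y\equiv y+(y\cdot F)D\pmod F.
$$
As $T_*F=F$, it follows that $T^k_*H=H+kD+mF$ for some number $m$. The equation $(T^k_*H)^2=1$ then gives $kH\cdot D+m=-k^2D^2/2$. Thus
$$
H\cdot T^k_*H=1-k^2D^2/2\leq1+k^2(n+1),
$$
and \eqref{eqn:norm} yields the bound on $\|T^k\|$. The bound is polynomial in $k$, so $\rho(T_*)=1$, and Theorem \ref{thm:gromov} gives $\htop(T)=0$.
\end{proof}

\section{Twisting and real homology growth}
\label{sec:homology}

Over each interval $I_\pm$, the real locus consists of two annuli. We call them \emph{sheets} and distinguish them by the sign of $z/(1+s^2)$. A point of a sheet can be written as $\varphi^{xa(t)}(o)$, where $o$ is the point with $s=0$ in the same fiber and the same sheet. This defines coordinates $(t,x)\in I_\pm\times\R/\Z$, in which $x=0$ exactly when $s=0$. We orient $X(\R)$ by the area form $dt\wedge ds/z$, which equals $a(t)\,dt\wedge dx$ on every sheet.

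\begin{thm}
\label{thm:twist}
The map $T$ preserves the sheets over $I_-$ and exchanges the sheets over $I_+$. In both cases it has the form
$$
(t,x)\mapsto(t,x+\theta(t)),
$$
where $\theta:\overline{I_\pm}\to\R$ is continuous and
$$
\theta(t_-)-\theta(-1)=n,\qquad\theta(1)-\theta(t_+)=n+2.
$$
\end{thm}

\begin{proof}
On $I_-$ the function $\nu$ is real. On $I_+$ its boundary values are $\re\nu\mp b/2$. The map $\varphi^{b/2}$ commutes with the flow and exchanges the two points where $s=0$, so it exchanges the sheets without changing $x$. Hence $T$ has the stated form, with $\theta\equiv(\re\nu)/a$ modulo $\Z$.

As $t$ increases through $1/2$, it leaves the disk bounded by $\ell$, and $\re\nu$ jumps by $-np(1/2)=-na(1/2)$. As $t$ increases through $-1/2$, it enters the disk, and $\nu$ jumps by $np(-1/2)=-na(-1/2)$. On each interval we therefore get a continuous function by setting $\theta=(\re\nu)/a$ to the left of the point $\pm1/2$ and $\theta=(\re\nu)/a+n$ to the right of it.

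At the endpoints of $I_-$, the function $\nu$ is bounded while $a\to\infty$. So $\theta(-1)=0$ and $\theta(t_-)=n$. At the endpoints of $I_+$, we see in the same way from \eqref{eqn:ends} that $\theta(t_+)=-1$ and $\theta(1)=n+1$.
\end{proof}

When $\tau=0$, equation \eqref{eqn:family} is symmetric in $t$ and $s$. So $X$ has the real involution $\iota(t,s,w)=(s,t,w)$. It preserves the function $z$ and the class $H$, and in particular $\|\iota\|=1$.

\begin{proof}[Proof of Theorem A]
By \eqref{eqn:diverge}, every large integer $n$ equals $\Phi(\eps,0)$ for some $\eps$. Let $f=\iota\circ T^2$ on $X_{\eps,0}$. Proposition \ref{prop:degree} gives $\rho(f_*)\leq\|T^2\|\leq8n+10$.

The surfaces $X_{\eps,0}(\R)$, $0<\eps\leq\eps_0$, form a smooth family over an interval, which we use to identify their homology groups. Let $\tilde\nu$ be as in the proof of Proposition \ref{prop:degree}. Since $T$ is real, over a real point $t$ it is the flow both for time $\tilde\nu(t)$ and for the conjugate time. Hence $T^2=\varphi^\mu$ on $X(\R)$, where $\mu=2\re\tilde\nu$.

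The real vector field $\mu v$ is smooth except over six regular values of $\pi$, where $\mu$ jumps by an integer multiple of the least positive real period. At $\pm1/2$ the integer is $-2n$. At the four real points of $\partial U_1\cup\partial U_2$, the jump is $\pm2\re a$ for a fixed branch of $a$, so by continuity of periods the integer does not depend on $\eps$ or $n$. Subtracting from $\mu v$ a smooth multiple of $v$ does not change the isotopy class of its time one map, and in this way we can make $\mu$ vanish outside small neighborhoods of the six points. Thus $T^2_\R$ is isotopic to a product of powers of Dehn twists about the components of the six real fibers, the exponents being given by these integers.

Let $c_1,\dots,c_4$ be the real circles over $t=\pm1/2$, oriented by $v$, and set $L(y)=\sum_j\pair y{c_j}c_j$. The twists about these four circles have the same handedness, because $(t,x)$ is positively oriented on every sheet. All the twisting curves are disjoint, so
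$$
(T^2_\R)_*=\id+L_0\pm2nL,
$$
where $L_0$ does not depend on $n$. It follows that $\rho((f_\R)_*)/2n\to\rho(\iota_*L)$ as $n\to\infty$.

The nonzero eigenvalues of $\iota_*L$ are those of the $4\times4$ matrix with entries $\pair{\iota c_j}{c_k}$. The circle $\iota c_j$ lies over $s=\pm1/2$ and is oriented by $z\,\partial/\partial t$. It misses $c_k$ if $z$ has opposite signs on the two circles. Otherwise it crosses $c_k$ once, and since
$$
\frac{dt\wedge ds}z\Big(z\frac\partial{\partial t},z\frac\partial{\partial s}\Big)=z,
$$
the crossing has the sign of $z$. The matrix is therefore block diagonal with blocks $\pm\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, and $\rho(\iota_*L)=2$. So $\rho((f_\R)_*)=(4+o(1))n$, which exceeds $3n$ for large $n$. By Theorems \ref{thm:yomdin} and \ref{thm:gromov}, we conclude that $r(f)\geq\log(3n)/\log(8n+10)$.
\end{proof}

\section{Real maps with nearly maximal entropy}
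\label{sec:arcs}

In this section we prove Theorem B. Let $I,J\subset\R\setminus\{0\}$ be compact intervals, and consider arcs in $X(\R)$ along which $(t,s)\in I\times J$. We call such an arc \emph{horizontal} if $t$ goes from one endpoint of $I$ to the other, and \emph{vertical} if $s$ goes from one endpoint of $J$ to the other.

\begin{lem}
\label{lem:crossing}
Suppose that $Q>0$ on $I\times\cp^1(\R)$, and define the sheets and the coordinate $x$ over $I$ as in Section \ref{sec:homology}. Let $g$ act over $I$ by $(t,x)\mapsto(t,x+\theta(t))$, possibly exchanging the sheets. Suppose that $\theta$ is continuous and that its values at the endpoints of $I$ differ by at least the integer $m\geq3$. Then for every compact interval $J'\subset\R\setminus\{0\}$, the image under $g$ of a horizontal arc over $I\times J$ contains $m-2$ disjoint subarcs that are vertical over $I\times J'$. The same holds with the roles of $t$ and $s$ exchanged.
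\end{lem}

\begin{proof}
The horizontal arc avoids $s=0$, so along it $x$ has a lift with values in $(0,1)$. Along the image, the lift of $x$ therefore changes by more than $m-1$. So it passes across $m-2$ of the intervals $[k,k+1]$, $k\in\Z$. For each of them, choose a subarc on which $x$ stays in $[k,k+1]$ and goes from one end to the other. These subarcs do not overlap. Along each one, $s$ travels from one end to the other of the circle $\cp^1(\R)$ cut open at $0$, and so it crosses $J'$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $\tau=0$ and $\Phi(\eps,0)=n\geq4$, and let $f=\iota\circ T$. By Proposition \ref{prop:degree}, $\htop(f)\leq\log\|T\|\leq\log(2n+4)$.

Since $\tau=0$, we have $I_-=-I_+$. By Theorem \ref{thm:twist}, there is a compact interval $I\subset I_+$ such that $\theta$ changes by at least $n-1$ across each of $I$ and $-I$. Consider a horizontal arc over any of the four squares $(\pm I)\times(\pm I)$. We apply Lemma \ref{lem:crossing} with $J'=I$ and with $J'=-I$, and find that the image of the arc under $T$ contains $2(n-3)$ disjoint vertical arcs over these squares. The involution $\iota$ makes them horizontal again.

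By induction, the image of a smooth horizontal arc under $f^k$ contains $(2n-6)^k$ disjoint horizontal subarcs. The lengths of horizontal arcs have a positive lower bound. So Theorem \ref{thm:yomdin} gives $\htop(f_\R)\geq\log(2n-6)$.
\end{proof}

\section{Automorphisms with prescribed entropy ratio}
\label{sec:ratio}

We now let $\tau$ vary. Theorem C will follow from a more precise statement.

\begin{thm}
\label{thm:range}
There is a constant $M$ with the following property. For every sufficiently large integer $n$, there is a number $\lambda_n$ with $n-1\leq\lambda_n\leq M(2n+4)$ such that, for each $h\in(0,\log(n-1)]$, some $X_{\eps,\tau}$ with $(\eps,\tau)\in\Pi$ has a real automorphism $f$ satisfying
$$
\htop(f_\R)=h\qquad\text{and}\qquad\htop(f)=\log\lambda_n.
$$
\end{thm}

Indeed, $\log(n-1)/\log\lambda_n\to1$. So for a given $r\in(0,1)$ and large $n$, we may take $h=r\log\lambda_n$.

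The rest of the section is devoted to the proof of Theorem \ref{thm:range}. Since $\Pi$ is contractible, we can trivialize the smooth families $X_{\eps,\tau}$ and $X_{\eps,\tau}(\R)$ and so compare maps at different parameters. Equation \eqref{eqn:family} is quadratic in $w$ and in $t$. Let $\sigma_w$ and $\sigma_t$ be the involutions exchanging the respective pairs of roots, and set
$$
G=(\sigma_t\circ\sigma_w)^2.
$$
This map is real and preserves the coordinate $s$.

\begin{lem}
\label{lem:family}
The map $G$ is an automorphism of $X$, equal to the identity when $\tau=0$. Its action on $H_2(X;\R)$ is the same for all parameters with $\tau>0$. Its restriction $G_\R$ depends continuously on $(\eps,\tau)\in\Pi$ in the $C^\infty$ topology.
\end{lem}

\begin{proof}
By Proposition \ref{prop:smooth}, $\sigma_w$ is an automorphism depending analytically on the parameters. When $\tau=0$, equation \eqref{eqn:family} is even in $t$. Then $\sigma_t$ is the map $t\mapsto-t$, which commutes with $\sigma_w$, and so $G=\id$.

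In general \eqref{eqn:family} reads $Ut^2+\tau Wt+V=0$, where
$$
U=s^2(w^2+1)+2w,\qquad W=w^2,\qquad V=2s^2w-w^2-\eps
$$
are regarded as forms of bidegree $(2,2)$ in $(s,w)$. Wherever $U,\tau W,V$ do not all vanish, $\sigma_t$ is jointly analytic in the point and the parameters. On the lines $w=0$, $s=\infty$ and $w=\infty$, the pair $(U,V)$ restricts to the pairs of quadratic forms
$$
(s^2,-\eps),\qquad(w^2+1,2w),\qquad(s^2,-1),
$$
none of which has a common zero. Since $W$ vanishes only on the first two lines, $\sigma_t$ is an analytic family of automorphisms over the connected set $\Pi\cap\{\tau>0\}$. Its action on homology is therefore constant there. At a real point off the three lines, $U=0$ forces $w<0$, whereas $V=0$ forces $w>0$. So $U$ and $V$ have no common real zero, and the restriction of $\sigma_t$ to $X(\R)$ varies analytically over all of $\Pi$.
\end{proof}

Suppose that $Q(\cdot,s)$ is positive on $\cp^1(\R)$ and has simple roots. The fiber of $X$ over $s$ is then a smooth genus one curve with two real circles. We define a coordinate $x'\in\R/\Z$ on each circle just as we defined $x$, using the flow of $z\,\partial/\partial t$ from the point $t=0$. On this fiber $\sigma_t\circ\sigma_w$ is a real translation, so its square preserves both circles. Hence $G$ has the form $(s,x')\mapsto(s,x'+\vartheta(s))$. We need to know that it twists by an amount that stays away from zero as $\eps\to0$.

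\begin{lem}
\label{lem:secondtwist}
There are a compact interval $J\subset(0,1)$, an integer $N\geq1$ and a number $\eps_1\in(0,\eps_0]$ such that, for $\tau=\tau_0$ and all $\eps\leq\eps_1$, the above description holds for every $s\in J$, and a continuous lift of $N\vartheta$ changes by at least $3$ across $J$.
\end{lem}

\begin{proof}
First set $\eps=0$ and $\tau=\tau_0$. For $s\neq0$, the substitution $t=su$, $w=s^2\omega$ identifies the fiber over $s$ with the curve
$$
E_s:\qquad(s^4u^2+\tau_0su-1)\,\omega^2+2(u^2+1)\,\omega+u^2=0.
$$
One quarter of its discriminant with respect to $\omega$ is
$$
(1-s^4)u^4-\tau_0su^3+3u^2+1.
$$
There is $s_2\in(0,1)$ such that this quartic is positive on $\cp^1(\R)$ and has simple roots for all $s\in[0,s_2]$. Hence $\vartheta$ has a continuous lift $\vartheta_0:[0,s_2]\to\R$. The equation of $E_0$ is even in $u$, so the two involutions commute on $E_0$, and we may take $\vartheta_0(0)=0$.

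We claim that they do not commute on $E_s$ when $s>0$. If they did, then for general $u$ there would be $u'\neq u$ giving the same pair of roots $\omega$. The three coefficients of the equation would then define a map from the $u$-line to $\cp^2$ that is not injective. But for $s>0$ these coefficients are linearly independent quadratic polynomials in $u$, so the map is an embedding. This proves the claim.

It follows that $\vartheta_0(s_2)\neq0$. So there is $s_1\in(0,s_2)$ with $\vartheta_0(s_1)\neq\vartheta_0(s_2)$. Let $J=[s_1,s_2]$, and choose $N$ with $N|\vartheta_0(s_2)-\vartheta_0(s_1)|>3$. The fibers over $J$ and their involutions vary continuously with $\eps$, so the inequality persists for small $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $J$, $N$ and $\eps_1$ be as in Lemma \ref{lem:secondtwist}. Let $M$ be the common value of $\|G^N\|$ for parameters with $\tau>0$. Take an integer $n\geq3$ larger than the maximum of $\Phi(\eps_1,\cdot)$ on $[0,\tau_0]$. By \eqref{eqn:diverge}, there is $\eps_2<\eps_1$ such that $\Phi(\eps_2,\cdot)>n$. Within the rectangle $[\eps_2,\eps_1]\times[0,\tau_0]$, the compact set $\{\Phi=n\}$ then separates the side $\eps=\eps_2$ from the side $\eps=\eps_1$. By a standard fact of plane topology, it contains a compact connected set $K$ that meets both of the other sides $\tau=0$ and $\tau=\tau_0$.

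For parameters in $K$, define $f=G^N\circ T$. By Proposition \ref{prop:exists}, Lemma \ref{lem:family} and Theorem \ref{thm:continuity}, the function $\htop(f_\R)$ is continuous on $K$. At a point of $K$ with $\tau=0$ we have $f=T$, so $\htop(f_\R)=0$ by Proposition \ref{prop:degree}.

At a point of $K$ with $\tau=\tau_0$, use Theorem \ref{thm:twist} to choose a compact interval $I\subset I_+$ across which $\theta$ changes by at least $n+1$. By Lemma \ref{lem:crossing}, the image under $T$ of a horizontal arc over $I\times J$ contains $n-1$ disjoint vertical arcs over $I\times J$. By Lemmas \ref{lem:crossing} and \ref{lem:secondtwist}, the image of each of these under $G^N$ contains a horizontal arc over $I\times J$. As in the proof of Theorem B, we conclude that $\htop(f_\R)\geq\log(n-1)$. Since $K$ is connected, $\htop(f_\R)$ takes every value $h\in(0,\log(n-1)]$ on $K$, and it necessarily does so at a point where $\tau>0$.

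It remains to consider the complex entropy. The operator $T_*$ is constant on $K$, because $T$ varies continuously. By Lemma \ref{lem:family}, $f_*$ is therefore the same at all points of $K$ with $\tau>0$. Let $\lambda_n$ be its spectral radius, so that $\htop(f)=\log\lambda_n$ at these points. The estimate at $\tau=\tau_0$ shows that $\lambda_n\geq n-1$. On the other hand, $\lambda_n\leq\|G^N\|\,\|T\|\leq M(2n+4)$ by Proposition \ref{prop:degree}.
\end{proof}

\section{Further remarks and problems}
\label{sec:problems}

Taking the smallest admissible $n$ in Theorem \ref{thm:range}, one sees that every $h>0$ is the real entropy of a K3 automorphism whose complex entropy exceeds $h$ by at most an absolute constant. Our estimates, however, bring $r(f)$ close to $1$ only when both entropies are large.

\begin{prob}
Can $r(f)$ approach $1$ along a sequence of real K3 automorphisms with bounded entropy?
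\end{prob}

The construction of $T$ relies on the freedom to make a transcendental class algebraic by moving the surface. There is no such freedom on an Enriques surface, where every class is already algebraic.

\begin{prob}
What is the supremum of $r(f)$ over real automorphisms of Enriques surfaces with positive entropy?
\end{prob}

Finally, Moncet \cite{mon} attaches to each real surface a number called its concordance, which compares the real and complex volumes of ample curves. He shows that it is at most $r(f)$, with equality when the real Picard number is two. Our surfaces have larger real Picard number, so Theorem C does not determine their concordance.

\begin{prob}
Does Theorem C remain true for K3 surfaces of Picard number two? If so, every number in $(0,1)$ is the concordance of a real K3 surface.
\end{prob}

\end{document}
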